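\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs,cite}

\newtheorem{thm}{\bf Theorem}
\newtheorem{lemma}[thm]{\bf Lemma}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{defn}{\bf Definition}
\newtheorem{eg}{\bf Example}

\newcommand{\mA}{\mathscr{A}}
\newcommand{\mB}{\mathscr{B}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\tail}{\mathrm{tail}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\Span}{\mathrm{span}}
\newcommand{\mincut}{\mathrm{mincut}}

\begin{document}

\title{The Guang--Yeung Bound for Secure Network Coding: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a multicast network in which a wiretapper reads one edge set from an
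arbitrary given collection. Guang and Yeung showed that the field size needed for a
secure network code is bounded in terms of the number of sinks and the number of
maximal equivalence classes of wiretap sets. In this paper, we give a short proof of
their theorem. For each wiretap set we choose a minimum cut that separates as many
edges as possible from the source. One counting argument then shows that equivalence
and domination are equality and strict inclusion of the separated sets. The argument
needs no disjoint paths, flows, or matroids, and the only result quoted in the proof
of the bound is the linear multicast theorem. The same lemma yields primary minimum
cuts and a polynomial-time algorithm for the bound.
\end{abstract}

\begin{IEEEkeywords}
Secure network coding, wiretap network, alphabet size, minimum cut, closure,
polynomial-time algorithm.
\end{IEEEkeywords}

\section{Introduction}

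Information-theoretic security began with Shannon's cipher system \cite{Shannon},
where a random key makes the wiretapper's observation independent of the message.
Secret sharing, due to Blakley \cite{Blakley} and Shamir \cite{Shamir}, and the
wiretap channel II of Ozarow and Wyner \cite{OW} treat an adversary who chooses which
of several symbols to observe.

In 2000, Ahlswede \textit{et al.} \cite{ACLY} showed that coding inside a network
attains the cut bound for multicast. Li \textit{et al.} \cite{LYC} attained it with
linear codes, and Jaggi \textit{et al.} \cite{Jaggi} did so over every field with at
least as many elements as there are sinks. Cai and Yeung \cite{CY} added a wiretapper
who reads one edge set from a collection $\mA$. They made a linear multicast code
secure by precoding at the source, over a field with more than $|\mA|$ elements.

The number $|\mA|$ is often very large. For a wiretapper who may read any $r$ edges,
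Guang \textit{et al.} \cite{GLF} proved that having a common minimum cut is an
equivalence relation, and replaced $|\mA|$ by the number of classes. Guang and Yeung
\cite{GY} then treated arbitrary collections. They ordered the classes by domination
and proved that the number $N_{\max}(\mA)$ of maximal classes suffices
\cite[Theorem~8]{GY}.\footnote{Statement numbers in \cite{GY} refer to the arXiv
version of November 2016.} Their proof takes the equivalence relation from \cite{GLF}
and passes through six further statements, numbered 2 to 7. The central one, Lemma~6,
compares two systems of edge-disjoint paths. To compute the bound, they separately
develop primary minimum cuts. These cuts have since been used for secure codes of
variable rate \cite{GYF}, error correction \cite{GY2}, and secure function
computation \cite{ZF}.

Related ideas are well known in graph theory, and we draw on them. Escalante
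\cite{Escalante} showed that minimum separators form a lattice, in which the meet
consists of the elements reached first from the source; see Jo\'o \cite{Joo} for a
proof by disjoint paths. The set $U$ in our Lemma~\ref{lem_key} is formed in the same
way. The count in that lemma is a form of the classical uncrossing inequality for
cuts, and its use resembles the pushing argument for Marx's important separators
\cite{Marx}. Kratsch and Wahlstr\"om \cite[Proposition~1]{KW} relate the minimum cut
closest to the source to independence in a gammoid. This offers another route to our
Theorem~\ref{thm_order}, through Menger's theorem, submodularity, and the matroid
property of gammoids.

In this paper, we observe that a single direct count, applied to minimum cuts of two
\emph{different} edge sets, does all the graph-theoretic work needed for the bound.
The contributions are arranged as follows:
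\begin{itemize}
\item Section~\ref{sec_prelim} describes the model and states the multicast theorem.
\item Section~\ref{sec_bound} proves the bound. Theorem~\ref{thm_order} and
Lemma~\ref{lem_key} replace the transitivity theorem of \cite{GLF} and statements 2
to 7 of \cite{GY}. The precoding step of \cite{CY} is also proved, and it allows the
field size to equal $N_{\max}(\mA)$.
\item Section~\ref{sec_algo}, which the proof of the bound does not use, recovers
primary minimum cuts and the efficient computation of $N_{\max}(\mA)$.
\item Section~\ref{sec_concl} summarizes the paper.
\end{itemize}

\section{Preliminaries}\label{sec_prelim}

Let $G=(V,E)$ be a finite acyclic digraph, possibly with parallel edges. It has a
source $s$ with no incoming edges and a nonempty set of sinks
$T\subseteq V\setminus\{s\}$. We write $\tail(e)$ for the node that an edge $e$
leaves, and $\In(v)$ for the set of edges entering a node $v$. A \emph{wiretap
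network} $(G,\mA)$ also specifies a nonempty collection $\mA$ of subsets of $E$, the
\emph{wiretap sets}.

The source holds a message $M$, with any distribution on a finite set $\mM$, and an
independent uniform key $K$. A \emph{network code} over a finite alphabet $\mF$ sends
a symbol $Y_e\in\mF$ on each edge $e$. We put $Y_A=(Y_e:e\in A)$. The symbol $Y_e$ is
a function of $(M,K)$ if $\tail(e)=s$, and of $Y_{\In(\tail(e))}$ otherwise. The
\emph{rate} is $\log_{|\mF|}|\mM|$.

\begin{defn}
A network code is \emph{secure} on $(G,\mA)$ if $Y_{\In(t)}$ determines $M$ for every
$t\in T$, and $Y_A$ is independent of $M$ for every $A\in\mA$.
\end{defn}

For $A\subseteq E$, a \emph{path to $A$} is a directed path that starts at $s$ and
has its last edge in $A$. An edge set $C$ \emph{separates} $A$ if every path to $A$
contains an edge of $C$. In particular, $A$ separates itself. A smallest set
separating $A$ is a \emph{minimum cut} of $A$, and its size is $\mincut(s,A)$. Let
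\[
\Sep(C)=\{e\in E:\ C \text{ separates } \{e\}\},
\]
so that $C$ separates $A$ exactly when $A\subseteq\Sep(C)$. A path from $s$ that
meets a set $D$ has an initial segment which is a path to $D$. Hence
\begin{equation}\label{eq_trans}
D\subseteq\Sep(C)\quad\Longrightarrow\quad \Sep(D)\subseteq\Sep(C).
\end{equation}
If $e\in\Sep(C)\setminus C$, then $\tail(e)\neq s$ and
$\In(\tail(e))\subseteq\Sep(C)$. Induction along a topological order therefore shows
that, in every network code,
\begin{equation}\label{eq_function}
Y_{\Sep(C)} \text{ is a function of } Y_C .
\end{equation}

Throughout the paper, let
\[
n=\min_{t\in T}\mincut(s,\In(t)),\qquad r=\max_{A\in\mA}\mincut(s,A).
\]
Our target is the rate $n-r$ of the Cai--Yeung construction, so we assume
$r<n$.\footnote{If $r\geq n$, no positive rate is asserted, and a constant code with
$|\mM|=1$ is secure.} We quote the linear multicast theorem, which involves no
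wiretapper.

\begin{prop}[Jaggi \textit{et al.} \cite{Jaggi}]\label{prop_multicast}
For every prime power $q\geq|T|$, there are vectors $f_e\in\Fq^n$, $e\in E$, such that
$f_e\in\Span\{f_d:d\in\In(\tail(e))\}$ whenever $\tail(e)\neq s$, and
$\Span\{f_d:d\in\In(t)\}=\Fq^n$ for every $t\in T$.
\end{prop}

Thus, if the source holds $X\in\Fq^n$, each edge $e$ can carry $X\cdot f_e$, and every
sink recovers $X$.

\section{Sufficient Alphabet Size for Secure Network Coding}\label{sec_bound}

We begin with the two relations studied in \cite{GLF,GY}. Two wiretap sets $A$ and $B$
are \emph{equivalent}, written $A\sim B$, if they have a common minimum cut.
Theorem~\ref{thm_order} will show that this is an equivalence relation. We write
$\Cl(A)$ for the class of $A$ in $\mA$, and $N(\mA)$ for the number of classes.

\begin{defn}[\textbf{Domination} \cite{GY}]
For distinct classes $\Cl_1$ and $\Cl_2$, write $\Cl_1\prec\Cl_2$ if some edge set is a
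minimum cut of every member of $\Cl_2$ and separates every member of $\Cl_1$. A class
$\Cl_1$ is \emph{maximal} if there is no such $\Cl_2$. The number of maximal classes
is $N_{\max}(\mA)$.
\end{defn}

Both relations can be read off from one extremal choice.

\begin{defn}[\textbf{Closure}]\label{defn_closure}
For each $A\subseteq E$, fix a minimum cut $A^*$ of $A$ for which $|\Sep(A^*)|$ is as
large as possible. The \emph{closure} of $A$ is $\overline{A}=\Sep(A^*)$. Note that
$A\subseteq\overline{A}$.
\end{defn}

\begin{thm}\label{thm_order}
For any wiretap sets $A$ and $B$,
\begin{enumerate}
\item $A\sim B$ if and only if $\overline{A}=\overline{B}$;
\item $\Cl(B)\prec\Cl(A)$ if and only if $\overline{B}\subsetneq\overline{A}$.
\end{enumerate}
In particular, ``$\sim$'' is an equivalence relation and ``$\prec$'' is a strict
partial order.
\end{thm}

The theorem rests on the following lemma.

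\begin{lemma}\label{lem_key}
If $B\subseteq\overline{A}$, then $\Sep(D)\subseteq\overline{A}$ for every minimum cut
$D$ of $B$. In particular, $\overline{B}\subseteq\overline{A}$.
\end{lemma}

\begin{IEEEproof}
Put $C=A^*$, so that both $C$ and $D$ separate $B$. Let $U$ be the set of edges that
occur as the first edge of $C\cup D$ on some path from $s$. Then $U$ separates
$C\cup D$. We claim that
\[
L=\big((C\cup D)\setminus U\big)\cup(C\cap D)
\]
separates $B$. Take a path to $B$, and let $e$ be the last of its edges that lies in
$C\cup D$. If $e\notin U$, then $e\in L$. If $e\in U$, we can replace the part before
$e$ by one that avoids $C\cup D$. The result is a path to $B$ meeting $C\cup D$ only
in $e$. It must meet both $C$ and $D$, so $e\in C\cap D\subseteq L$. This proves the
claim.

Since $D$ is a minimum cut of $B$,
\[
|D|\leq|L|\leq|C\cup D|-|U|+|C\cap D|=|C|+|D|-|U|,
\]
and so $|U|\leq|C|$. By \eqref{eq_trans}, $\Sep(U)\supseteq\overline{A}\cup\Sep(D)$.
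Thus $U$ is a minimum cut of $A$, and the choice of $A^*$ forces
$\Sep(U)=\overline{A}$. Hence $\Sep(D)\subseteq\overline{A}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm_order}]
Suppose that a minimum cut $D$ of $A$ separates $B$. Lemma~\ref{lem_key}, applied to
$A\subseteq\overline{A}$, gives $B\subseteq\Sep(D)\subseteq\overline{A}$. Applying it
again, we obtain
\begin{equation}\label{eq_incl}
\text{some minimum cut of $A$ separates $B$}\quad\Longrightarrow\quad
\overline{B}\subseteq\overline{A}.
\end{equation}

1) If $A\sim B$, then \eqref{eq_incl} gives both inclusions. Conversely, if
$\overline{A}=\overline{B}$, then each of $A^*$ and $B^*$ separates both $A$ and $B$.
So $|A^*|=|B^*|$, and $A^*$ is a minimum cut of $B$ as well. This also shows that
$A^*$ is a minimum cut of every member of $\Cl(A)$.

2) If $\Cl(B)\prec\Cl(A)$, then $\overline{B}\subseteq\overline{A}$ by
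\eqref{eq_incl}, and the inclusion is strict by 1). Conversely, if
$\overline{B}\subsetneq\overline{A}$, then by 1) the classes are distinct and every
member of $\Cl(B)$ lies in $\overline{B}$. So $A^*$ separates all these members, and
$\Cl(B)\prec\Cl(A)$.
\end{IEEEproof}

We can now prove the theorem of Guang and Yeung. The code in part 2) is the precoding
construction of Cai and Yeung \cite{CY}.

\begin{thm}\label{thm_main}
Let $(G,\mA)$ be a wiretap network, and let $k=N_{\max}(\mA)$.
\begin{enumerate}
\item There are edge sets $C_1,\dots,C_k$, each of size at most $r$, such that every
code secure on $(G,\{C_1,\dots,C_k\})$ is secure on $(G,\mA)$. This holds over every
alphabet, for linear and non-linear codes.
\item For every prime power $q\geq\max\{|T|,N_{\max}(\mA)\}$, there is an
$\Fq$-valued secure network code of rate $n-r$ on $(G,\mA)$.
\end{enumerate}
\end{thm}

\begin{IEEEproof}
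1) By Theorem~\ref{thm_order}, the family $\{\overline{A}:A\in\mA\}$ has exactly $k$
inclusion-maximal members, say $\overline{A_1},\dots,\overline{A_k}$. Take
$C_i=A_i^*$. Every $A\in\mA$ lies in some $\overline{A_i}=\Sep(C_i)$, and then $Y_A$
is a function of $Y_{C_i}$ by \eqref{eq_function}.

2) Take the vectors $f_e$ of Proposition~\ref{prop_multicast}, and let
$W_i=\Span\{f_e:e\in C_i\}$, so that $\dim W_i\leq r$. Choose
$b_1,\dots,b_{n-r}\in\Fq^n$ one after another, with
\[
b_j\notin W_i+\Span\{b_1,\dots,b_{j-1}\}\qquad\text{for all } 1\leq i\leq k.
\]
This is possible because $k\leq q$ proper subspaces cover at most
$1+q(q^{n-1}-1)<q^n$ vectors. A basis of any $W_i$, followed by $b_1,\dots,b_{n-r}$, is
then linearly independent.

Given $M=m\in\Fq^{n-r}$, the source uses a key $K\in\Fq^r$ to pick $X$ uniformly among
the $q^r$ solutions of
\[
X\cdot b_j=m_j,\qquad 1\leq j\leq n-r.
\]
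Each edge $e$ carries $X\cdot f_e$, so every sink recovers $X$ and hence $M$. Let
$w_1,\dots,w_d$ be a basis of $W_i$. By the linear independence above,
$(X\cdot w_1,\dots,X\cdot w_d)$ takes each value in $\Fq^d$ on exactly $q^{r-d}$ of the
solutions, whatever $m$ is. This vector is therefore independent of $M$, and it
determines $Y_{C_i}$. By 1), the code is secure on $(G,\mA)$.
\end{IEEEproof}

\begin{eg}\label{eg_comb}
Join $s$ to three nodes $v_0,v_1,v_2$, and give each pair of these nodes its own sink,
with one edge from each node of the pair. Let $\mA$ consist of the nine single edges.
Then $n=2$, $r=1$, and $|T|=3$. The closure of an edge incident with $v_i$ is the set
of all three edges incident with $v_i$, so $N_{\max}(\mA)=3$. Theorem~\ref{thm_main}
gives a secure code of rate $1$ over $\mathbb{F}_3$. In one such code, $v_i$ receives
and forwards $K+iM$.
\end{eg}

\begin{rem}
Theorem~8 of \cite{GY} is worded for an alphabet $\mF$ with $|\mF|\geq|T|$ and
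$|\mF|>N_{\max}(\mA)$, and it leaves the rate implicit. It is obtained there by
combining the reduction in part 1) with the finite-field construction of \cite{CY},
and part 2) makes the field and the rate explicit. This loses no strength. If no rate
is prescribed, a constant code is secure over every alphabet. If the rate $n-r$ is
prescribed, the statement does not extend to all alphabet sizes: it fails in
Example~\ref{eg_comb} for $|\mF|=6$, as shown in Appendix~\ref{app_six}.
\end{rem}

\section{Efficient Computation of the Bound}\label{sec_algo}

\subsection{Primary Minimum Cut}

Following \cite{GY}, call a minimum cut of $A$ \emph{primary} if it separates every
minimum cut of $A$. This is the cut chosen in Definition~\ref{defn_closure}. As in
\cite{GY}, we find it by the augmenting path method of Ford and Fulkerson \cite{FF}.

\begin{prop}\label{prop_primary}
For every $A\in\mA$, the cut $A^*$ is the unique primary minimum cut of $A$. Both $A^*$
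and $\overline{A}$ can be computed in $\mO((r+1)|E|)$ time.
\end{prop}

\begin{IEEEproof}
Lemma~\ref{lem_key} with $B=A$ shows that $A^*$ is primary. Let $C$ also be primary,
and let $e\in C$. By minimality, some path to $A$ meets $C$ only in $e$. Its initial
segment ending in $e$ contains an edge $e'\in A^*$, and its initial segment ending in
$e'$ meets $C$. So $e'=e$. Thus $C\subseteq A^*$, and $C=A^*$ because their sizes
agree.

For the computation, form $G_A$ by redirecting every edge of $A$ into a new node $z$.
The $s$--$z$ paths of $G_A$ are the paths to $A$ in $G$ that have no earlier edge in
$A$. Hence an edge set separates $A$ in $G$ exactly when it disconnects $z$ from $s$ in
$G_A$. Find a maximum $s$--$z$ flow with unit capacities, using at most $r$
augmentations, and let $S$ be the set of nodes reachable from $s$ in the residual
graph.

For a node set $R$ containing $s$ but not $z$, let $\delta(R)$ be the set of edges of
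$G_A$ leaving $R$. The flow value is the flow out of $R$ minus the flow into $R$. It is
therefore at most $|\delta(R)|$, with equality exactly when no residual arc leaves $R$.
In particular, it equals $|\delta(S)|$.

Now let $D$ be any minimum cut of $A$, and let $R$ be the set of nodes reachable from
$s$ in $G_A-D$. Then $\delta(R)\subseteq D$, so
\[
|D|\leq|\delta(S)|\leq|\delta(R)|\leq|D|.
\]
Hence $\delta(S)$ is a minimum cut of $A$, $D=\delta(R)$, and no residual arc leaves
$R$. The last fact gives $S\subseteq R$. A path from $s$ in $G$ that avoids $\delta(S)$
contains no edge of $A$. It is thus a path of $G_A$ inside $S\subseteq R$, and it
avoids $D$. Therefore $\delta(S)$ is primary, that is, $\delta(S)=A^*$. One more search
from $s$, in $G-A^*$, finds $E\setminus\overline{A}$.
\end{IEEEproof}

\subsection{Algorithm}

The following procedure is a version of \cite[Algorithm~1]{GY} that stores closures.
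\begin{enumerate}
\item Start with $\mB=\emptyset$.
\item Scan the sets $A\in\mA$ in order of non-increasing size. If $A$ lies in no member
of $\mB$, compute $\overline{A}$, delete from $\mB$ all subsets of $\overline{A}$, and
insert $\overline{A}$.
\item Output $|\mB|$.
\end{enumerate}

By Lemma~\ref{lem_key}, a member of $\mB$ contains $A$ exactly when it contains
$\overline{A}$. By induction, $\mB$ always consists of the inclusion-maximal closures
of the sets scanned so far. The output is therefore $N_{\max}(\mA)$, by
Theorem~\ref{thm_order}. A closure is computed at most once per class, so the running
time is $\mO\big(N(\mA)(|\mA|+r)|E|\big)$.

Suppose that all wiretap sets are \emph{regular}, meaning $|A|=\mincut(s,A)$. If
$\overline{B}\subsetneq\overline{A}$, then $A^*$ separates $B$, but it is not a minimum
cut of $B$ because $A\not\sim B$. So $|B|<|A|$, and $B$ is scanned after $A$. Nothing is
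ever deleted from $\mB$, and exactly $N_{\max}(\mA)$ maximum flows are computed, as in
\cite{GY}.

\section{Conclusions}\label{sec_concl}

We have proved the Guang--Yeung bound for arbitrary wiretap collections from one
counting lemma and the linear multicast theorem. The lemma identifies the classes of
wiretap sets with their closures, and domination with strict inclusion. The number
$N_{\max}(\mA)$ is thus the number of maximal closures, and securing one cut secures an
entire closure. Primary minimum cuts and the algorithm for the bound follow from the
same description.

\appendices

\section{An Alphabet of Size Six}\label{app_six}

This appendix is not used in the proof of Theorem~\ref{thm_main}. It applies the known
connection between network codes and orthogonal Latin squares; see, for example,
\cite{DFZ}.

Suppose that the network of Example~\ref{eg_comb} has a secure code of rate $1$ with
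$|\mF|=6$ and $M$ uniform. Let $Z_i$ be the symbol on the edge $(s,v_i)$, and take
entropies to base $6$. For $i\neq j$, the message is determined by $(Z_i,Z_j)$ and is
independent of $Z_i$. Hence
\[
1\geq H(Z_j)\geq H(Z_j\,|\,Z_i)=H(M\,|\,Z_i)+H(Z_j\,|\,M,Z_i)=1+H(Z_j\,|\,M,Z_i).
\]
It follows that $M,Z_0,Z_1,Z_2$ are uniform and pairwise independent, and that $Z_1$
and $Z_2$ are functions of $(M,Z_0)$. The tables of these two functions are orthogonal
Latin squares of order $6$. By Tarry's theorem \cite{Tarry}, no such pair exists.

\end{document}
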